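# Quenched Averaged Correlation Functions of Random Magnets: A Sum Rule and an Exact Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that at a replica-symmetric random fixed point of a magnet, in any dimension $d$, the quenched average of the $2\times2$ determinant of connected energy correlations decays with the exact exponent $2d+2$. For the three-dimensional random-bond Ising model the decay is $R^{-8}$. We obtain its universal amplitude in closed form from two-point data. The derivation combines an exact sum rule with standard scaling assumptions and uses no expansion parameter. The same sum rule shows that the logarithm of the disconnected correlations is present, and it fixes its coefficient in terms of connected ones. Moreover, we extend the known three- and four-point ratios to any number of points.

---

A magnet with quenched impurities has no spatial symmetry in a given sample. Translation and scale invariance return only after averaging. When the disorder is relevant by the Harris criterion [1], the transition is governed by a random fixed point, whose exponents are usually found from expansions [2] or simulations [3].

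Cardy [4] showed with replicas that such a fixed point is logarithmic. The ratio of the disconnected to the connected two-point function of the energy density $E$ grows as $2\kappa\ln r$. Rahimi Tabar [5] gave the corresponding ratios for three and four points, and expressed the connected functions through differences of replica fields. The Ward identities of logarithmic theories [6], the Callan–Symanzik equations of disordered theories [7] and their averaged symmetries [8] have since been studied in general. In these works $\kappa$ is a mixing coefficient to be computed model by model, and the exponents of the operators exchanged in four-point functions are left undetermined.

The closest earlier work is Cardy's study of the stress tensor in two dimensions [9]. He found that its divergence in one replica is $\sum_b(E_a\partial E_b-E_b\partial E_a)$. He also argued from the torus partition function that new primaries must become degenerate with descendants in the replica limit, without identifying them. Gaussian integration by parts and symmetries of the disorder distribution, which we use below, are familiar from random-field problems [10].

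Here we determine one exchanged operator exactly, in every dimension. Let $G(x,y)=\langle E(x)E(y)\rangle_c$ in a given sample, let a bar denote the disorder average, and put

$$\mathcal D=\overline{G(x_1,x_3)G(x_2,x_4)-G(x_1,x_4)G(x_2,x_3)} .$$

When the pairs $(x_1,x_2)$ and $(x_3,x_4)$ are separated by a distance $R$ much larger than their sizes, we find

$$\frac{\mathcal D}{\overline{G(x_1,x_2)}\;\overline{G(x_3,x_4)}}\simeq\frac{2d\,\Delta^2\kappa^2}{(d-1)(d+2)\,S_d^2\,\tilde C_T}\;\frac{|x_{12}|^d|x_{34}|^d\;x_{12}^\mu I_{\mu\nu}(R)\,x_{34}^\nu}{R^{2d+2}} .\tag{1}$$

Here $\Delta=d-1/\nu$, $S_d$ is the area of the unit sphere, and $I_{\mu\nu}(x)=\delta_{\mu\nu}-2x_\mu x_\nu/x^2$. The constant $\tilde C_T$ is the logarithmic amplitude of the stress tensor, defined in eq. (21). We show that neither $\kappa$ nor $\tilde C_T$ vanishes.

**2-Logarithms in the Correlation Functions of Random Magnets**

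Consider the Hamiltonian

$$H=H^0+\int J(x)E(x)\,d^dx,\qquad \overline{J(x)J(y)}=g\,\delta(x-y),\tag{2}$$

in $d\ge2$, with $J$ Gaussian of zero mean. $H^0$ is a Landau–Ginzburg Hamiltonian for the spin field $\sigma$, with a smooth Euclidean-invariant cutoff at length $a$. The field $E$ is $\sigma^2$ minus its mean.

Replicas will be independent thermal copies in the same sample. We write $\langle\!\langle\cdots\rangle\!\rangle$ for the thermal average followed by the disorder average. The singlet $E_t=\sum_bE_b$ is defined by the rule $\sum_b1=0$. Thus, in a correlator involving replicas $1,\dots,m$, it stands for $E_1+\dots+E_m-mE_{m+1}$. Following [5] we use difference fields,

$$\epsilon=E_1-E_3,\qquad \epsilon'=E_2-E_4,$$

for which $\langle\epsilon\epsilon\rangle=\langle\epsilon'\epsilon'\rangle=2G$ in every sample. From them we form

$$P(x_1,x_2)=\epsilon(x_1)\epsilon'(x_2)-\epsilon'(x_1)\epsilon(x_2),\qquad \mathcal O_\mu=\frac g2\,(\epsilon\,\partial_\mu\epsilon'-\epsilon'\partial_\mu\epsilon).\tag{3}$$

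We make three assumptions about the critical point.

(i) At distances much larger than $a$, the correlators are those of a replica-symmetric, conformally invariant fixed point with an operator product expansion. Corrections are smaller by a power of $a$ over the shortest distance. The fixed point is random, meaning that $\overline{\langle\sigma\sigma\rangle\langle\sigma\sigma\rangle}$ does not factorize in the scaling limit.

(ii) The low-lying fields have their usual order, without accidental degeneracy. Under spin reversal, the lowest nontrivial even and odd fields are $E_a$ and $\sigma_a$, and the lowest even and odd vectors are their gradients. Apart from derivatives of scalars, the lowest even spin-two field is the stress tensor $T_a$.

(iii) The leading field in the expansion of $P$, and in that of its microscopic limit $\mathcal O_\mu$, is a single vector primary $V_\mu$ of nonzero norm. Nothing is assumed about its dimension.

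Assumption (iii) is the analogue of (ii) for antisymmetric products. Since $P$ is odd under $x_1\leftrightarrow x_2$, only odd spins occur in it. At weak disorder $V_\mu$ is just $\mathcal O_\mu$, separated by a finite gap from the next field. Logarithmic mixing within its multiplet adds terms of the form $\phi_a-\phi_b$ to the antisymmetric field with labels $a,b$. These cancel in $P$, which is a sum around the cycle $12,23,34,41$.

Under a conformal map with local scale factor $\Omega$, the energy transforms as a Jordan cell [4,5,7]:

$$E_a(x')=\Omega^{-\Delta}\,[\,E_a(x)+\kappa\ln\Omega\;E_t(x)\,].\tag{4}$$

We allow $\kappa=0$ for the moment. The fields $E_t$, $\epsilon$ and $\epsilon'$ are ordinary primaries, and

$$\overline{G(0,r)}=B\,r^{-2\Delta},\qquad \overline{\langle E(0)\rangle\langle E(r)\rangle}=B\,(2\kappa\ln r+{\rm const})\,r^{-2\Delta}.\tag{5}$$

We first solve eq. (4) for $N\ge3$ points. Given a partition $\pi$ of the points, take the connected thermal correlator of each block, and let $K_\pi$ be the joint disorder cumulant of these quantities. The one-block function is $K_N=\overline{\langle E(x_1)\cdots E(x_N)\rangle_c}$. The law of total cumulance [11] gives the joint cumulant of replica fields as

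$$\langle\!\langle E_{a_1}(x_1)\cdots E_{a_N}(x_N)\rangle\!\rangle_c=\sum_\pi\delta_\pi\,K_\pi ,\tag{6}$$

where $\delta_\pi=1$ if the labels are constant on each block and is zero otherwise. Every replica-symmetric function of the labels has a unique expansion of this form.

Let $u_i$ be the mean of $\ln(r_{ij}r_{ik}/r_{jk})$ over the pairs $j<k$ different from $i$. A conformal map sends $r_{ij}$ to $(\Omega_i\Omega_j)^{1/2}r_{ij}$, so it shifts $u_i$ by $\ln\Omega_i$. Hence $\hat E_a(x_i)=E_a-\kappa u_iE_t$ transforms as an ordinary primary. The coefficients $\hat K_\tau$ of its cumulants are therefore ordinary conformal correlators.

Now substitute $E_a=\hat E_a+\kappa u_i\sum_b\hat E_b$ in eq. (6). Summing the labels in a set $S$ annihilates $\delta_\tau$ if a block of $\tau$ lies inside $S$. Otherwise it removes the points of $S$ from their blocks. Comparing coefficients, we obtain

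$$K_\pi=\sum_S\kappa^{|S|}\Big(\prod_{i\in S}u_i\Big)\sum_{\tau\in\pi(S)}\hat K_\tau .\tag{7}$$

Here $S$ runs over all sets of points that are singletons of $\pi$, including the empty set. The partitions $\tau\in\pi(S)$ are obtained by attaching each point of $S$ to a block of $\pi$ outside $S$.

Eq. (7) contains all subleading logarithms. For $k$ blocks, of which $p$ are singletons, the degree in the logarithms is at most $\min(p,k-1)$. In particular every $K_\pi$ without singletons scales purely, not only the connected function. For example,

$$K_{12|3|4}=\hat K_{12|3|4}+\kappa u_3(\hat K_{123|4}+K_{12|34})+\kappa u_4(\hat K_{124|3}+K_{12|34})+\kappa^2u_3u_4K_4 .$$

Any $N$-point average contains $K_{1|2|\cdots|N}$ exactly once, and all its other terms have degree at most $N-2$. So if a configuration with $K_N\ne0$ is dilated to size $r$, then for every choice of labels

$$\frac{\langle\!\langle E_{a_1}\cdots E_{a_N}\rangle\!\rangle}{K_N}=\kappa^{N-1}\sum_{i=1}^N\prod_{j\ne i}u_j+O(\ln^{N-2}r)\simeq N(\kappa\ln r)^{N-1}.\tag{8}$$

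For $N=3$ the sum is the polynomial $4D_2-D_1^2$ of [5]. Conformal symmetry says nothing about $\kappa$ itself, and for this we need a further relation.

**3-Two Exact Identities**

In this section the system is on a torus at finite cutoff, and assumptions (i)–(iii) are not used. We need only the Gaussian formula $\overline{J(y)Y}=g\,\overline{\delta Y/\delta J(y)}$.

Let $A=\langle X\rangle$ and $A'=\langle X'\rangle$, where $X$ and $X'$ are products of local fields. Write

$$A_y=\frac{\delta A}{\delta J(y)}=-\langle X\,E(y)\rangle_c ,$$

and let $\nabla_\mu A$ be the derivative under a rigid translation of all the points in $X$. Translating the points is equivalent to translating the sample, so

$$\nabla_\mu A=\int d^dy\,\partial_\mu J(y)\,A_y=-\int d^dy\,J(y)\,\partial_\mu A_y .$$

Multiply by $A'$ and average. When the functional derivative acts on $A_y$, it produces $\partial^y_\mu A_{yy'}$ at $y'=y$. Since $A_{yy'}$ is symmetric, this equals $\frac12\partial_\mu A_{yy}$ and integrates to zero. The remaining term gives

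$$\overline{A'\,\nabla_\mu A}=\frac g2\int d^dy\;\overline{A_y\,\partial_\mu A'_y-A'_y\,\partial_\mu A_y}=\int d^dy\,\langle\!\langle X_1X'_2\,\mathcal O_\mu(y)\rangle\!\rangle .\tag{9}$$

The last step uses $A_y=-\langle X_1\epsilon(y)\rangle$ and $A'_y=-\langle X_2'\epsilon'(y)\rangle$. Thus $\int\mathcal O_\mu$ translates one replica relative to another.

For $X=E(x_1)$ and $X'=E(x_2)$ we obtain the sum rule

$$\frac{\partial}{\partial x_1^\mu}\,\overline{\langle E(x_1)\rangle\langle E(x_2)\rangle}=\int d^dy\;W_\mu ,\tag{10}$$

where

$$\begin{aligned}W_\mu&=\frac g2\,\overline{G(x_1,y)\,\partial_\mu G(x_2,y)-G(x_2,y)\,\partial_\mu G(x_1,y)}\\&=\tfrac14\langle\!\langle\epsilon(x_1)\epsilon'(x_2)\,\mathcal O_\mu(y)\rangle\!\rangle=\tfrac18\langle\!\langle P(x_1,x_2)\,\mathcal O_\mu(y)\rangle\!\rangle .\end{aligned}\tag{11}$$

The disconnected function is thereby expressed through connected functions alone.

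The second identity concerns the stress tensor. By Noether's theorem its divergence in a sample is the force $E\,\partial_\mu J$, up to a sign convention. After adding a multiple of $\delta_{\mu\nu}JE$ to $T_{\mu\nu}$, as in [9], we have

$$\partial^\nu\langle T_{\nu\mu}\rangle=F_\mu\equiv\tfrac12\big(\langle E\rangle\,\partial_\mu J-J\,\partial_\mu\langle E\rangle\big).\tag{12}$$

For a test vector field $\xi$, define the antisymmetric operator $D_\xi=\xi\cdot\partial+\frac12(\partial\cdot\xi)$. The smeared fields are

$$F(\xi)=\int Jh,\quad h=-D_\xi\langle E\rangle,\qquad \mathcal O(\xi)=g\int\epsilon\,D_\xi\epsilon' .$$

The kernel $\delta h/\delta J=D_\xi G$ is traceless in every sample, because $G$ is symmetric. Two Gaussian integrations by parts therefore give

$$\overline{F(\xi)F(\xi')}=g\,\overline{\textstyle\int hh'}+g^2\,\overline{{\rm tr}\,(D_\xi GD_{\xi'}G)} .$$

The first term vanishes when $\xi$ and $\xi'$ have disjoint supports. On the other hand, $\epsilon$ and $\epsilon'$ are thermally independent with covariance $2G$, so

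$$\langle\mathcal O(\xi)\mathcal O(\xi')\rangle=-4g^2\,{\rm tr}\,(D_\xi GD_{\xi'}G).$$

Hence for $x\ne x'$,

$$\overline{F_\mu(x)F_\nu(x')}=-\tfrac14\langle\!\langle\mathcal O_\mu(x)\mathcal O_\nu(x')\rangle\!\rangle .\tag{13}$$

**4-The Exact Scaling Dimension**

Let the dimension of $V_\mu$ be $s+1$. By (ii) we have $s>\Delta$, and the bound $\nu\ge2/d$ [12] gives $\Delta\ge d/2$. We now show that $s=d$.

Normalize $V_\mu$ so that $\mathcal O_\mu=V_\mu+\cdots$, and put $r=x_1-x_2$. By (iii) there are nonzero constants $C_V$ and $c$ such that

$$\langle\!\langle V_\mu(x)V_\nu(0)\rangle\!\rangle=\frac{8C_V\,I_{\mu\nu}(x)}{|x|^{2s+2}},\qquad P(x_1,x_2)=c\,|r|^{s-2\Delta}\,r^\mu V_\mu+\cdots .\tag{14}$$

With $y_i=y-x_i$, conformal invariance [13] fixes

$$W_\mu\simeq\frac{\lambda\,|r|^{s-2\Delta}}{|y_1|^s|y_2|^s}\left(\frac{y_{1\mu}}{y_1^2}-\frac{y_{2\mu}}{y_2^2}\right).\tag{15}$$

At large $y$ the bracket tends to $-I_{\mu\nu}(y)r^\nu/y^2$. Comparison with eq. (14) gives $\lambda=-cC_V\ne0$. Also $W_\mu=O(|y|^{-2s-2})$ is integrable at infinity, so we may take the infinite-volume limit of eq. (10). By eq. (5), its left side is

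$$-4\Delta\kappa B\,\frac{r_\mu\ln|r|}{|r|^{2\Delta+2}}+O(|r|^{-2\Delta-1}).\tag{16}$$

On the right side, separate two balls of fixed radius $\rho\gg a$ around $x_1$ and $x_2$, and let $|r|\to\infty$. The integral of $\epsilon(x_1)\mathcal O_\mu(y)$ over the first ball is an even local vector operator. By (ii), its leading part is a combination of the $\partial_\mu E_a$ and $\partial_\mu E_t$. The correlators of these with the difference field $\epsilon'(x_2)$ are pure powers. Each ball thus contributes $O(|r|^{-2\Delta-1})$, with no logarithm.

By the same argument, a spherical shell of radius $t$ around either point, with $\rho<t\ll|r|$, contributes $O(t^{d-s}|r|^{-2\Delta-1})$ per unit of $\ln t$. Corrections to eq. (15) carry an extra positive power of $a/t$. They are therefore subleading if $s<d$, and $O(|r|^{-2\Delta-1})$ if $s\ge d$.

*Suppose first that $s<d$.* The integrand (15) is

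$$\frac{\lambda}{s}\,|r|^{s-2\Delta}\,(\partial_{x_1}-\partial_{x_2})_\mu\,|y_1|^{-s}|y_2|^{-s}.$$

For $d/2<s<d$ the standard convolution formula reads

$$\int\frac{d^dy}{|y_1|^s|y_2|^s}=\pi^{d/2}\,\frac{\Gamma(\frac{d-s}2)^2\,\Gamma(s-\frac d2)}{\Gamma(\frac s2)^2\,\Gamma(d-s)}\,|r|^{d-2s}.$$

Differentiating it, we find

$$\int d^dy\,W_\mu\simeq-\frac{4\pi^{d/2}\lambda}{s}\,\frac{\Gamma(\frac{d-s}2)^2\,\Gamma(s+1-\frac d2)}{\Gamma(\frac s2)^2\,\Gamma(d-s)}\;\frac{r_\mu\,|r|^{d-s}}{|r|^{2\Delta+2}} .\tag{17}$$

The coefficient is nonzero, and this term exceeds eq. (16) by a power of $|r|$. So $s<d$ is impossible.

*Suppose next that $s>d$.* Apply eq. (9) to $X=\sigma(x_1)\sigma(x_2)$ and $X'=\sigma(x_3)\sigma(x_4)$, with all separations of order $L$. The scaling part of the left side is of order $L^{-4\Delta_\sigma-1}$. On the right, the region where $y$ is at distance of order $L$ or more from all four points is smaller by a factor $L^{d-s}$.

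Near $x_1$, the integral of $\sigma_1(x_1)\mathcal O_\mu(y)$ over a shell is a spin-odd vector. It changes sign when replicas 2 and 4 are exchanged, so it cannot contain $\partial_\mu\sigma_1$. By (ii), its lowest dimension is $\Delta_\sigma+1+\eta$ with $\eta>0$. Up to logarithms, a shell of radius $t$ then contributes

$$O\big(t^{d-s}\,(t/L)^\eta\,L^{-4\Delta_\sigma-1}\big)$$

per unit of $\ln t$, and the inner ball contributes $O(L^{-4\Delta_\sigma-1-\eta})$. The other three points are treated in the same way. The total is $o(L^{-4\Delta_\sigma-1})$.

It follows that, in the scaling limit, $\overline{\langle\sigma\sigma\rangle\langle\sigma\sigma\rangle}$ is unchanged when one pair is translated relative to the other. Moving that pair to infinity shows that the average factorizes, which contradicts (i).

We conclude that $s=d$, that is,

$$\Delta_V=d+1.\tag{18}$$

At this value the integral is logarithmic. Near $x_1$ we have $y_2=y_1+r$ and

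$$|y_2|^{-d}\simeq|r|^{-d}\,(1-d\;y_1\!\cdot r/r^2).$$

After angular averaging, each of the two terms in the bracket of eq. (15) contributes $-\lambda r_\mu|r|^{-2\Delta-2}|y_1|^{-d}$. The neighbourhood of $x_2$ gives the same, so

$$\int d^dy\,W_\mu=-4S_d\lambda\,\frac{r_\mu\ln|r|}{|r|^{2\Delta+2}}+O(|r|^{-2\Delta-1}).$$

Comparing with eq. (16),

$$\kappa=\frac{S_d\,\lambda}{\Delta\,B}\ne0 .\tag{19}$$

Thus the leading logarithms of eq. (8) are present. Their coefficient is fixed by the amplitudes $\lambda$ and $B$, both of which are defined through connected correlations.

**5-The Antisymmetric Four-Point Function**

Thermal independence of $\epsilon$ and $\epsilon'$ gives $\mathcal D=\frac18\langle\!\langle P(x_1,x_2)P(x_3,x_4)\rangle\!\rangle$. Inserting eq. (14) with $s=d$ and $c=-\lambda/C_V$, we obtain

$$\mathcal D\simeq\frac{\lambda^2}{C_V}\,|x_{12}|^{d-2\Delta}|x_{34}|^{d-2\Delta}\;\frac{x_{12}^\mu I_{\mu\nu}(R)\,x_{34}^\nu}{R^{2d+2}} .\tag{20}$$

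It remains to find $C_V$. The canonically normalized stress tensor forms a Jordan cell like (4) [4,9]. Its dimension is $d$, because $T_t$ is conserved. Its disconnected function is therefore

$$\overline{\langle T_{\mu\nu}(x)\rangle\langle T_{\rho\sigma}(0)\rangle}=(2\tilde C_T\ln|x|+{\rm const})\,\frac{\mathcal I_{\mu\nu,\rho\sigma}(x)}{|x|^{2d}},\tag{21}$$

where $\mathcal I_{\mu\nu,\rho\sigma}=\frac12(I_{\mu\rho}I_{\nu\sigma}+I_{\mu\sigma}I_{\nu\rho})-\frac1d\delta_{\mu\nu}\delta_{\rho\sigma}$.

The tensor $\mathcal I/|x|^{2d}$ is conserved in both pairs of indices [13]. When we take both divergences of eq. (21), the two derivatives must therefore act on the logarithm. We have

$$\partial^\mu\partial^\rho\ln|x|=\frac{I^{\mu\rho}}{x^2},\qquad I^{\mu\rho}\,\mathcal I_{\mu\nu,\rho\sigma}=\Big(\frac{d+1}2-\frac1d\Big)I_{\nu\sigma}.$$

The derivative at the second point supplies a minus sign, so that

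$$\overline{F_\nu(x)F_\sigma(0)}\simeq-\frac{(d-1)(d+2)}{d}\,\tilde C_T\,\frac{I_{\nu\sigma}(x)}{|x|^{2d+2}} .$$

By eqs. (13) and (14), the same quantity equals $-2C_VI_{\nu\sigma}/|x|^{2d+2}$. Scalar fields in the microscopic $T_{\mu\nu}$ cannot affect this comparison. They add only terms $\partial_\nu\partial_\sigma f(|x|)$, and $I_{\nu\sigma}/|x|^{2d+2}$ is not of that form. Hence

$$C_V=\frac{(d-1)(d+2)}{2d}\,\tilde C_T ,\tag{22}$$

and in particular $\tilde C_T\ne0$. Eqs. (19), (20) and (22) together give eq. (1). In two dimensions its prefactor is $\Delta^2\kappa^2/(2\tilde c_{\rm eff})$, where $\tilde c_{\rm eff}$ is the second effective central charge of [9].

These results can be checked at weak disorder. Let the pure model have $y_g=d-2\Delta_0$ small, $B=1$, and three-point coefficient $C$ for the energy. The replica perturbation is $-g\int\sum_{a<b}E_aE_b$. By the standard one-loop formulas [14],

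$$\frac{dg}{dl}=y_gg+\tfrac12S_d(C^2-4)g^2,\qquad S_dg^*=\frac{2y_g}{4-C^2}.$$

A field that reappears with coefficient $b$ in its product with the perturbation has its dimension shifted by $-S_dg^*b$. Each difference field has $b=-1$.

For $V_\mu$ there is also a term in which both of its factors interact. In radial quantization, with $|x|=1$ and to first order in each of $z$ and $w$,

$$\langle E(z)|E(x)|E(w)\rangle=C\,[\,1+\Delta_0\,x\!\cdot\!(z+w)+\Delta_0^2\,(x\!\cdot\!z)(x\!\cdot\!w)+\Delta_0\,z\!\cdot\!w\,],$$

while $\langle E(z)|E(w)\rangle=1+2\Delta_0\,z\!\cdot\!w$. The direct term minus the exchange term is $C^2\Delta_0\,z\!\cdot\!w$, and dividing by the norm gives $C^2/2$. So $b=-2+C^2/2$, and

$$\Delta_V=(d+1-y_g)+\frac{2y_g}{4-C^2}\Big(2-\frac{C^2}2\Big)=d+1$$

for every $C$. At the same order eq. (11) gives $\lambda=g\Delta$. Eq. (19) then yields $\kappa=S_dg^*$, which for $C=0$ is the known value $y_g/2$ [4,5].

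A comparison at strong disorder is provided by the planar diluted magnet at zero temperature and at the percolation threshold. This lies outside our assumptions and serves only as a consistency check. There the field that inserts $j$ clusters with spin $m$ has dimension $(4j^2-1)/12+3m^2/(4j^2)$ [15]. A nonzero $G$ needs two clusters, so $\Delta=5/4$. A nonzero determinant needs three, and $j=3$, $m=1$ gives exactly $3=d+1$, whereas $2\Delta+1=7/2$.

In summary, we have derived two exact identities, eqs. (9) and (13), from the translation invariance of the disorder distribution. Under assumptions (i)–(iii) they force a two-replica vector field to have dimension $d+1$, fix the coefficient of the logarithms, and give both the exponent and the amplitude of the four-point ratio (1). The $N$-point logarithms are given by eq. (7). By universality the scaling results apply to lattice models and to non-Gaussian disorder that flow to the same fixed point.

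In three dimensions, $\nu=0.683(2)$ [3] makes the determinant of the averaged correlations decay as $R^{-4\Delta-2}\approx R^{-8.14}$. The averaged determinant decays more slowly, exactly as $R^{-8}$, and this can be tested numerically. Our analysis does not cover broken replica symmetry, or the two-dimensional Ising model, where disorder is marginally irrelevant and the fixed point is pure.
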